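# Exact bounds on the diffusion of perturbations in hard-point systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the spreading of an infinitesimal perturbation in the diatomic hard-point chain and gas. Simulations have described this process as a Lévy walk with scaling exponent $\gamma=3/5$ and side peaks of width $t^{1/2}$, which in the gas travel at the isothermal sound velocity. We prove that these three properties are incompatible. The tangent dynamics has its own sound mode, whose velocity we compute exactly at every pressure. An inequality valid at all times bounds from below the weight of a peak moving at this velocity in terms of its width. For peaks of diffusive width, it requires $\gamma\ge 2/3$. Without any assumption, we also show that at nonzero pressure a fraction at least of order $1/t$ of the perturbation travels ballistically. The mean square displacement is superdiffusive unless the tangent dynamics has an additional conservation law.

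## 1 Introduction

Energy transport in one-dimensional systems that conserve momentum is generically anomalous [1,2]. Nonlinear fluctuating hydrodynamics predicts that equilibrium correlations consist of two sound peaks of width $t^{2/3}$ and a heat peak with a Lévy shape of index $5/3$ [3,4]. Hard-point systems with alternating masses are a standard testing ground for this picture [5].

These systems offer a second diffusion process, which is much easier to measure. Collisions conserve the norm of an infinitesimal velocity perturbation [6], so that its squared amplitude spreads like a probability. Cipriani, Denisov and Politi [7] found that in the hard-point gas the profile resembles a Lévy walk of index $\mu=5/3$. The central peak then broadens as $t^\gamma$ with $\gamma=1/\mu=3/5$, and the mean square displacement grows as $t^\beta$ with $\beta=3-\mu=4/3$.

Delfini et al. [8] extended this result to the hard-point chain at nonzero pressure, and observed normal diffusion at zero pressure. They also found that the side peaks travel at the isothermal sound velocity in the gas limit, but at neither thermodynamic velocity in the chain. Zaburdaev, Denisov and Hänggi [9] later resolved the side peaks of the gas, describing them as Gaussians of area $t^{-2/3}$ and width $t^{1/2}$ (see also the review [10]). To our knowledge, all these statements rest on simulations.

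Exact results exist for related problems. In harmonic chains with conservative noise, energy follows a Lévy process of index $3/2$ [11,12]. Quadratic charges give lower bounds on diffusion constants [13]. Doyon [14] has related the growth of current fluctuations to the width of the sound peak, assuming a clustering property of dynamical three-point functions. In one-dimensional quantum problems, a single critical energy forces the $q$-th moment of the position to grow at least as $t^{q-1}$ [15]. Our bounds are close in spirit to [14,15].

Here we treat the deterministic dynamics, with no noise and no closure. Our main result, Eq. (11), is an inequality that involves only the measured profile. It implies that the description of Refs. [7–9] cannot hold asymptotically.

In Sec. 2 we define the model. In Sec. 3 we compute the velocity of the tangent sound mode. Section 4 contains the main inequality, its consequences for Lévy walks and a bound on the tails. In Sec. 5 we relate superdiffusion to the damping of the sound mode. The last section separates what has been proved from what remains open.

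## 2 The hard-point chain model

Point particles $j\in\mathbb Z$ have velocities $u_j$ and masses $m_j$ alternating between $m$ and $rm$, with mean $\bar m=m(1+r)/2$. They move freely, except that particles $j$ and $j+1$ collide elastically when their distance $\xi_j$ reaches $0$ or $a$. The gas corresponds to $a=\infty$.

In equilibrium at temperature $T$ and pressure $P$ (with $k_B=1$), all variables are independent. The velocity $u_j$ is a centred Gaussian of variance $T/m_j$, and $\xi_j$ has density $\varrho(\xi)\propto e^{-P\xi/T}$ on $[0,a]$. The specific volume is
$$
\ell=\langle\xi_j\rangle=\frac TP-\frac{a}{e^{Pa/T}-1}. \tag{1}
$$
We take the particle at the origin to be light or heavy with equal probability, so that averages are invariant under all shifts of $j$. Below, $C$ and $b$ denote positive constants independent of time.

An infinitesimal perturbation $\delta_j=\sqrt{m_j}\,\delta u_j$ is constant between collisions. At a collision, the pair $(\delta_j,\delta_{j+1})$ is reflected about the direction $(\sqrt{m_j},\sqrt{m_{j+1}})$. Hence $\delta(t)=U(t)\delta(0)$, where $U(t)$ is an orthogonal matrix that depends on the trajectory. The profile and its mean square displacement are
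$$
f(j,t)=\langle U_{j0}(t)^2\rangle,\qquad \sigma^2(t)=\sum_j j^2f(j,t). \tag{2}
$$
The profile is normalized and even in $j$. For finite $a$, the map $(\xi,u)\to(a-\xi,-u)$ changes $P$ into $-P$ and leaves $U$ unchanged. We can therefore assume $P\ge0$.

We work with the infinite chain, which can be constructed by a cluster argument of the type introduced by Sinai [16]. On a finite ring the dynamics is a billiard flow, which is defined almost everywhere [17] and preserves the above measure.

Consider two equilibrium evolutions, with velocities $u$ and $u'$, that agree at time $s$ on $n$ consecutive bonds. Call a bond idle if it has no collision in either evolution during $[s,s+\Delta]$. If none of the $n$ bonds is idle, then
$$
\sum_j\min\big(\xi_j(s),a-\xi_j(s)\big)\le 2\Delta\,Y,\qquad
Y=\frac1\Delta\int_s^{s+\Delta}\sum_j\big(|u_j|+|u'_j|\big)\,ds' ,
$$
where the last sum runs over the $n+1$ particles involved. The left side is a sum of independent positive variables. It exceeds half its mean except with probability $e^{-bn}$. Stationarity, together with the Jensen and Cauchy–Schwarz inequalities, gives $\langle e^Y\rangle\le C^{n+1}$ uniformly in $\Delta$. For a small fixed $\Delta$, the probability that no bond is idle is thus at most $Ce^{-bn}$.

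Nothing is transmitted through an idle bond. Apart from this exceptional event, a disagreement between two evolutions therefore advances by at most $n$ sites in each time step. Compare two rings of $N$ and $N+2$ particles built from the same initial data, and take $n$ proportional to $N$. By the Borel–Cantelli lemma, each trajectory on $[0,t]$ is eventually independent of $N$. The same comparison shows that it does not depend on where the ring is centred.

The limiting flow is stationary and commutes with shifts, and in each time step it splits into finite clusters. Applying the estimate to the support of $\delta$ gives
$$
\mathrm{Prob}\,[U_{j0}(t)\neq0]\le C(1+t)\,e^{-b|j|/(1+t)} . \tag{3}
$$
This bound justifies all the exchanges of sums and averages made below.

## 3 Ballistic phenomena

The tangent dynamics has two exact solutions,
$$
A_j=\sqrt{m_j/\bar m},\qquad B_j(t)=\sqrt{m_j/T}\;u_j(t).
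$$
Indeed, $A$ is fixed by every reflection, and the velocities obey the same collision rule as their perturbations. The corresponding conserved quantities are $\sum m_j\delta u_j$ and $\sum m_ju_j\delta u_j$, the latter noticed in Ref. [7].

We define the tangent sound mode and its averaged amplitude by
$$
\psi_j=\frac{A_j+B_j}{\sqrt2},\qquad S(j,t)=\big\langle\psi_j(t)\,U_{j0}(t)\,\psi_0(0)\big\rangle . \tag{4}
$$
One has $U(t)\psi(0)=\psi(t)$, $\langle\psi_j^2\rangle=1$ and $\langle\psi_j^4\rangle=(9+\langle A_j^4\rangle)/4<3$. Orthogonality and the Cauchy–Schwarz inequality give, respectively,
$$
\sum_jS(j,t)=1,\qquad S(j,t)^2\le3f(j,t). \tag{5}
$$
Note that $S$ need not be positive. We now show that its first moment is, for all $t$,
$$
\sum_j j\,S(j,t)=ct,\qquad c=\frac{P}{\sqrt{\bar mT}} . \tag{6}
$$

Let $\Pi$ be the projection on the sites $j\ge1$. There are $|n|$ pairs of sites at separation $n$ on opposite sides of the bond $(0,1)$. By translation invariance, the left side of (6) is therefore the average of
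$$
J=\psi(t)\cdot\big[\Pi U(t)-U(t)\Pi\big]\psi(0).
$$
Write $U$ as a product of reflections. Only those on the bond $(0,1)$ fail to commute with $\Pi$, and each of them contributes to $J$ the jump of $\psi_1^2$ in that collision. Since
$$
\psi_1^2=\frac{m_1}{2\bar m}+\frac{m_1u_1}{\sqrt{\bar mT}}+\frac{m_1u_1^2}{2T},
$$
$J$ is the momentum transferred across the bond divided by $\sqrt{\bar mT}$, plus the energy transferred divided by $T$.

Let $v=u_0-u_1$, let $V$ be the centre-of-mass velocity of the pair, and let $m_*$ be its reduced mass. A collision transfers momentum $2m_*v$ and energy $2m_*vV$. The variables $v$ and $V$ are independent centred Gaussians, with $\langle v^2\rangle=T/m_*$. Collisions occur at rate $\varrho(0)|v|$ for $v>0$ and $\varrho(a)|v|$ for $v<0$. The mean energy flux thus vanishes, and the mean momentum flux is $T[\varrho(0)-\varrho(a)]=P$. This proves (6).

In units of length, the velocity is $c_{ta}=\ell c$. We can compare it with the isothermal and adiabatic sound velocities, given by $-(\ell^2/\bar m)\,dP/d\ell=c_{is}^2$ or $c_{ad}^2$ along the respective curves. Along an adiabat $dT=-2P\,d\ell$. From (1), with $z=Pa/2T$, we find
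$$
c_{ta}=c_{is}\sqrt{1-\frac{z^2}{\sinh^2z}},\qquad c_{ad}^2=c_{is}^2+2c_{ta}^2 . \tag{7}
$$
Hence $c_{ta}=c_{is}$ in the gas, $c_{ta}<c_{is}$ in the chain, and $c_{ta}=0$ exactly at $\ell=a/2$, where the pressure vanishes. These are the three properties observed in Ref. [8] for the velocity of the side peaks.

## 4 Diffusion of perturbations

Orthogonality imposes one more constraint on $S$. For a function $F$ on phase space, let $F_j(t)$ be its value on the configuration seen from site $j$ at time $t$, and let $\|F\|^2=\langle|F|^2\rangle$. For real $k$, define
$$
W_k(t)F=\sum_je^{ik(j-ct)}\,U_{j0}(t)\,F_j(t). \tag{8}
$$
The composition rule of $U$ gives $W_k(t+s)=W_k(t)W_k(s)$. Shifting the origin in the double sum, we obtain
$$
\|W_k(t)F\|^2=\sum_ne^{ikn}\Big\langle F_n(t)\overline{F_0(t)}\sum_lU_{nl}U_{0l}\Big\rangle=\|F\|^2 ,
$$
first for bounded $F$ and then by continuity. Thus $W_k$ is a unitary group. Writing $\psi=\psi_0(0)$, we have $W_0(t)\psi=\psi$ and
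$$
G(k,t)\equiv\sum_je^{ik(j-ct)}S(j,t)=\langle\psi\,W_k(t)\psi\rangle,\qquad |G(k,t)|\le1 . \tag{9}
$$
The distance $d(k,t)=\|W_k(t)\psi-\psi\|$ satisfies
$$
d^2=2(1-\mathrm{Re}\,G),\qquad d(k,t+s)\le d(k,t)+d(k,s). \tag{10}
$$

### 4.1 The side peaks

Our main result is the following. *For all values of the parameters, all $t\ge0$, all $w\ge1$ and all $X\le ct$,*
$$
\sum_{|j-X|\le w}f(j,t)+\sum_{j>X+w}\Big(\frac{j-X}{w}\Big)^4f(j,t)\;\ge\;\frac1{120\,w}\Big(1+\frac{2(ct-X)}{w}\Big)^2 . \tag{11}
$$
Take $X=ct$, and $w$ large enough for the second sum not to exceed the first. Equation (11) then says that the weight of the side peak times its width is at least $1/240$. The profile behind the peak does not enter.

To prove (11), set $y=j-X$. By (5) and (9),
$$
D(k)=\sum_j(1-\cos ky)\,S(j,t)\ge0
$$
for every real $k$. With $s_+=\max(s,0)$, we use the Fourier integrals
$$
|y|=\int_{-\infty}^{\infty}\frac{1-\cos ky}{\pi k^2}\,dk,\qquad
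\Big(1-\frac{|y|}w\Big)_+=\int_{-\infty}^{\infty}\frac{1-\cos kw}{\pi wk^2}\cos ky\;dk .
$$
Since $D\ge0$ and $1-\cos kw\le2$, they give
$$
1-\sum_j\Big(1-\frac{|y|}w\Big)_+S=\int\frac{1-\cos kw}{\pi wk^2}D(k)\,dk\le\frac2w\sum_j|y|\,S . \tag{12}
$$
The last sum extends to both sides of $X$. However, $|y|=2y_+-y$, and $\sum_jyS=ct-X$ by (6). Equation (12) therefore becomes
$$
1+\frac{2(ct-X)}w\le\sum_jh(y/w)\,S(j,t),\qquad h(s)=(1-|s|)_++4s_+ . \tag{13}
$$

Let $\Phi(s)=1$ for $|s|\le1$ and $\Phi(s)=s^4$ for $s>1$. On $s\ge-1$, the function $h^2/\Phi$ increases up to the value $16$ at $s=1$ and then decreases. Its integral is $1/3+7+16=70/3$. Its sum over the lattice points $y/w$ is thus at most $70w/3+16\le40w$.

By the Cauchy–Schwarz inequality and (5), the square of the right side of (13) is at most
$$
40w\sum_{y\ge-w}\Phi(y/w)\,S^2\le120\,w\sum_{y\ge-w}\Phi(y/w)\,f .
$$
This proves (11).

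### 4.2 Comparison with Lévy walks

In a Lévy walk of index $\mu$ and velocity $\tilde v$, the side peaks carry a weight of order $t^{1-\mu}$. Suppose that they have width $t^\theta$, with $0\le\theta<1$. Precisely, suppose that at large times
$$
f(j,t)\le C\,t^{1-\mu-\theta}\Big(1+\frac{|j-\tilde vt|}{t^\theta}\Big)^{-6}\qquad\text{for } j\ge\tilde vt-t^\theta . \tag{14}
$$
This covers the sharp peaks of the standard walk ($\theta=0$) and the Gaussian peaks of Ref. [9] ($\theta=1/2$). It also covers the Lévy tail, whose height near the front is $t^{-\mu}$.

If $\tilde v\le c$, we can choose $X=\tilde vt$ and $w=t^\theta$ in (11). The left side is $O(t^{1-\mu})$, while the right side is at least $t^{-\theta}/120$. Therefore
$$
\mu\le1+\theta,\qquad\text{that is,}\qquad\gamma\ge\frac1{1+\theta}. \tag{15}
$$
In the gas, the velocity reported in Ref. [8] is $\tilde v=c$, and Ref. [9] reports $\mu=5/3$ and $\theta=1/2$. *These three values violate (15), so they cannot all hold asymptotically.* Peaks of diffusive width require $\gamma\ge2/3$. Conversely, $\gamma=3/5$ requires a width of at least $t^{2/3}$. The same conclusions apply to the chain at any $P\ne0$.

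A similar bound holds without reference to Lévy walks. Let $P>0$, and suppose only that, for some $0\le\theta<1$, the profile ahead of the front obeys
$$
f(j,t)\le C\exp\big[-b(j-ct)/t^\theta\big]\qquad\text{for } j>ct .
$$
Choose $X=ct$ and $w=Kt^\theta\ln t$, with $K$ large. The second sum in (11) is then $o(1/w)$, so that the first is eventually at least $1/(240w)$. Hence
$$
\sigma^2(t)\ge\frac{(ct-w)^2}{240\,w}\ge b'\,\frac{t^{2-\theta}}{\ln t}. \tag{16}
$$
A diffusive front thus forces $\beta\ge3/2$, above the numerical value $4/3$.

### 4.3 The tails

The next result needs no information on the front. *For every $P\ne0$ there is $\epsilon>0$ such that, for all $t\ge1$,*
$$
\sum_{|j|>\epsilon t}f(j,t)\ge\frac bt . \tag{17}
$$
Consequently $\sum_j|j|^qf\ge b_q\,t^{q-1}$ for every $q>0$. All moments of order $q>2$ thus grow faster than the $t^{q/2}$ of normal diffusion.

For the proof, let $n$ be the integer part of $t$, and let $M=W_k(t/n)$. By (3), (5) and (6), we have $|\langle\psi(M-1)\psi\rangle|\le Ck^2$ for all $k$. By (10), $\|(M^{\pm l}-1)\psi\|\le Cl|k|$. The identity
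$$
M^n-1=n(M-1)+\sum_{l=0}^{n-1}(M^l-1)(M-1)
$$
then gives $|G(k,t)-1|\le Ck^2t^2$. The transform $\hat S(k)=\sum_je^{ikj}S(j,t)$ therefore satisfies
$$
|\hat S(k)|\le1,\qquad|\hat S(k)-1-ikct|\le Ck^2t^2 . \tag{18}
$$

Choose a smooth function $g(s)=\int\hat g(\kappa)e^{i\kappa s}d\kappa$, equal to $s$ for $|s|\le1$ and to zero for $|s|\ge2$. Define
$$
I(R)=\sum_jR\,g\Big(\frac j{Rt}\Big)S(j,t)=R\int\hat g(\kappa)\,\hat S\Big(\frac\kappa{Rt}\Big)d\kappa .
$$
Since $g(0)=0$ and $g'(0)=1$, Eq. (18) gives $|I(R)|\le CR$ and $|I(R)-c|\le C/R$, uniformly in $t\ge1$. We can thus fix a large $R$ and a small $\epsilon$ such that $I(R)-I(\epsilon)\ge c/2$.

The coefficients of $S$ in this difference are bounded, and vanish outside $\epsilon t<|j|<2Rt$. By the Cauchy–Schwarz inequality and (5),
$$
c^2/4\le Ct\sum_{|j|>\epsilon t}f(j,t),
$$
which is (17).

## 5 The sound current

For $q=2$, Eq. (17) gives only $\sigma^2\ge bt$. To go further, let $P>0$ and consider the time-integrated current of the tangent sound mode in its own frame,
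$$
Z(t)=\sum_j(j-ct)\,U_{j0}(t)\,\psi_j(t),\qquad\Gamma(t)=\|Z(t)\|^2 .
$$
For bounded $t$, Eq. (3) gives $W_k(t)\psi=\psi+ikZ(t)+O(k^2)$ in norm. Comparison with (10) shows that $\Gamma(t)=\sum_j(j-ct)^2S(j,t)$. Thus $\Gamma/2t$ is the finite-time Green–Kubo damping constant of the mode. The group property gives
$$
Z(t+s)=Z(s)+W_0(s)Z(t). \tag{19}
$$

We shall use one criterion twice. Suppose that $w=w(t)\to\infty$ and that $d(\kappa/w,t)\to0$ for each fixed $\kappa$. For $X=ct$ we have $D=d^2/2\le2$, so the integral in (12) tends to zero by dominated convergence. Moreover, $\sum_j(1-|y|/w)_+^2\le2w/3+1$. The Cauchy–Schwarz inequality and (5) then yield
$$
\liminf_{t\to\infty}\;w\sum_{|j-ct|\le w}f(j,t)\ge\frac12 . \tag{20}
$$

The first consequence is an alternative. *Either $\sigma^2(t)/t\to\infty$, or the tangent dynamics conserves a third linear quantity $\sum_jF_j\delta_j$, with $F$ nonzero, square integrable and orthogonal to $A$ and $B$.*

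By (19) and the mean ergodic theorem, $Z(n)/n$ converges in norm to a function $F$ invariant under $W_0$. Invariance means precisely that $\sum_jF_j\delta_j$ is conserved. By (6), $F$ is orthogonal to $\psi$. Its overlap with $(A-B)/\sqrt2$ is, by the computation of Sec. 3, the mean flux of $(A^2-B^2)/2$. This is proportional to the mean energy flux and vanishes. If $F\ne0$, the second case therefore holds.

If $F=0$, then $\Gamma(n)=o(n^2)$. For a fixed integer $n$, Eq. (10) gives $d(k,t)\le(t/n)\,d(k,n)+C_n|k|$. Hence, for any $\epsilon>0$,
$$
\limsup_{t\to\infty}\,d\Big(\frac\kappa{\epsilon t},t\Big)\le\frac{|\kappa|}\epsilon\,\frac{\sqrt{\Gamma(n)}}n .
$$
Letting $n\to\infty$, we see that (20) holds with $w=\epsilon t$. Thus $\liminf\sigma^2/t\ge(c-\epsilon)^2/2\epsilon$ for every $\epsilon<c$, and $\sigma^2/t$ diverges.

The second consequence is quantitative. *If the damping is finite, $\Gamma(t)=O(t)$, then (20) holds with $w=t^\theta$ for every $\theta\in(2/3,1)$. In particular, $\beta\ge4/3$.*

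Set $W=W_k(1)$ and $E_n=W^n\psi-\psi-ikZ(n)$. From (19),
$$
E_{n+1}=E_1+WE_n+ik\,[W-W_0(1)]\,Z(n),\qquad\|E_1\|\le Ck^2 .
$$
For any $p>2$, Hölder's inequality and (3) give $\|[W-W_0(1)]Z\|\le C_p|k|\,\|Z\|_p$, where $\|\cdot\|_p$ is the $L^p$ norm. Equation (3) also shows that $\|Z(n)\|_4$ grows at most polynomially in $n$. Given $\eta>0$, interpolation with $\|Z(n)\|\le Cn^{1/2}$ then gives $\|Z(n)\|_p\le Cn^{1/2+\eta}$ for $p$ close enough to $2$.

Summing the recursion, we find $\|E_n\|\le Ck^2n^{3/2+\eta}$. Therefore $d(k,t)\le C|k|^{1/2-\eta}$ for $t\le1/|k|$ and small $k$. By (10), at all times
$$
d(k,t)\le C(1+|k|t)\,|k|^{1/2-\eta}.
$$
For $k=\kappa t^{-\theta}$ with $\theta>2/3$, this tends to zero if $\eta$ is small enough, as required.

With finite damping, the mean height of the profile around $j=ct$ is thus at least $t^{-4/3-o(1)}$. This exceeds the height $t^{-5/3}$ of a Lévy tail of index $5/3$, so that a side peak must be present at the velocity (6).

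## 6 Conclusions and open problems

We have obtained four results that hold for the deterministic chain without any assumption. They are the velocity (6), the inequality (11), the tail bound (17) and the alternative of Sec. 5. The inequality excludes a Lévy walk with $\gamma=3/5$ and diffusive side peaks at the velocity found in Ref. [8]. This does not call the accuracy of the simulations into question. The observed and required weights differ only by a factor $t^{1/6}$, and the constant in (11) is small.

Our theorems do not decide which of the three reported properties fails. We expect it to be $\gamma=3/5$, for the following heuristic reason. The tangent sound mode obeys a linear equation, so it lacks the self-coupling that gives ordinary sound its width $t^{2/3}$. Its velocity is modulated by the hydrodynamic modes of the reference trajectory, which move at $0$ and $\pm c_{ad}$. By (7), these velocities differ from $c_{ta}$ when $P\neq0$, so the broadening should be diffusive.

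We therefore conjecture $\gamma=2/3$ and $\beta=3/2$, as in noisy harmonic chains [11,12]. Infinitesimal perturbations would then belong to a different universality class from the heat peak. Nothing here contradicts the index $5/3$ predicted for the latter.

Several questions remain open. We have no upper bounds, and the lower bounds $\beta\ge4/3$ and $\beta\ge3/2$ are conditional on finite damping and on a diffusive front, respectively. Excluding a third conserved quantity for $r\ne1$ would make the divergence of $\sigma^2/t$ unconditional. Finally, at zero pressure $c$ vanishes and the mechanism behind our bounds disappears. This agrees with the normal diffusion observed in Ref. [8], but does not prove it.

## References

1. S. Lepri, R. Livi, A. Politi, Phys. Rep. **377**, 1 (2003); arXiv:2602.15512 (2026).
2. O. Narayan, S. Ramaswamy, Phys. Rev. Lett. **89**, 200601 (2002).
3. H. van Beijeren, Phys. Rev. Lett. **108**, 180601 (2012).
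4. H. Spohn, J. Stat. Phys. **154**, 1191 (2014).
5. C. B. Mendl, H. Spohn, Phys. Rev. E **90**, 012147 (2014).
6. P. Grassberger, W. Nadler, L. Yang, Phys. Rev. Lett. **89**, 180601 (2002); arXiv:nlin/0203019.
7. P. Cipriani, S. Denisov, A. Politi, Phys. Rev. Lett. **94**, 244301 (2005).
8. L. Delfini, S. Denisov, S. Lepri, R. Livi, P. K. Mohanty, A. Politi, Eur. Phys. J. Special Topics **146**, 21 (2007).
9. V. Zaburdaev, S. Denisov, P. Hänggi, Phys. Rev. Lett. **106**, 180601 (2011).
10. V. Zaburdaev, S. Denisov, J. Klafter, Rev. Mod. Phys. **87**, 483 (2015).
11. C. Bernardin, P. Gonçalves, M. Jara, Arch. Ration. Mech. Anal. **220**, 505 (2016).
12. M. Jara, T. Komorowski, S. Olla, Commun. Math. Phys. **339**, 407 (2015).
13. T. Prosen, Phys. Rev. E **89**, 012142 (2014).
14. B. Doyon, J. Stat. Phys. **186**, 25 (2022); arXiv:1912.01551.
15. D. Damanik, A. Sütő, S. Tcheremchantsev, J. Funct. Anal. **216**, 362 (2004); D. Damanik, J. Fillman, D. C. Ong, arXiv:1505.07292.
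16. Ya. G. Sinai, Theor. Math. Phys. **11**, 487 (1972).
17. I. P. Cornfeld, S. V. Fomin, Ya. G. Sinai, *Ergodic Theory* (Springer, New York, 1982), Chap. 6.
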